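\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Random walks determined by when and where they are stopped]
{On random walks determined by when and where they are stopped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a random walk $(S_n)$ with $\phi(z)=\e(e^{zS_1})$ and a stopping time $T$,
\[1-\e(s^Te^{itS_T};T<\infty)=[1-s\phi(it)]\,\e\Big(\sum_{n<T}s^ne^{itS_n}\Big),\quad |s|<1,\ t\in\R.\]
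When $T$ is the first ladder time this is the Wiener-Hopf factorization. In that case the law of $(T,S_T)$ determines the walk, as conjectured by Chaumont and Doney and proved by Kwa\'snicki.

We prove that the same is true for an arbitrary and unknown stopping rule, under a sharp condition on $M=\sup_{n<T}S_n$. No moment or regularity is required of the steps.

1) It suffices that $M$ has an exponential moment beyond the Cram\'er exponent of the walk. For walks which are unbounded above and regular weights $w$, the condition $\e(e^{w(M)})<\infty$ suffices if and only if $\int^\infty w(x)x^{-2}dx=\infty$.

2) When $M$ is bounded, an error $\varepsilon$ on the law of $(T,S_T)$ produces a local error of order at most $(\log 1/\varepsilon)^{-1/2}$ on the step distribution. This order is exact, already for the Wiener-Hopf factor.

3) The exponential condition also suffices for L\'evy processes. If $M$ is bounded and the marginals are unbounded above, an arbitrarily short initial time interval of the data is enough.

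4) In $\R^d$, the time and place of exit from a convex domain determine every walk which can leave it if and only if the domain contains no line.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $(S_n)$ be a real random walk issued from $0$, with step distribution $\mu$. Set $\phi(z)=\int e^{zy}\mu(dy)$ for $z\in i\R$, and also for $z\in\R$, where the value $+\infty$ is allowed. Let $T$ be a stopping time with values in $\{1,2,\dots,\infty\}$. For $z\in i\R$ and $|s|<1$, define
\[\lambda_n(z)=\e(e^{zS_n};T=n),\qquad g_n(z)=\e(e^{zS_n};T>n),\qquad G(s,z)=\sum_{n\ge0}s^ng_n(z).\]
Since $S_{n+1}-S_n$ is independent of the past,
\begin{equation}\label{rec}
g_0=1,\qquad \phi g_n=g_{n+1}+\lambda_{n+1},\quad n\ge0.
\end{equation}
Equivalently, $\chi(s,z)=\sum_{n\ge1}s^n\lambda_n(z)$ satisfies
\begin{equation}\label{miller}
1-\chi(s,z)=[1-s\phi(z)]\,G(s,z).
\end{equation}
This is the form given to Wald's identity by Miller \cite{mi}. For $T=\tau_+=\inf\{n\ge1:S_n\ge0\}$ it is the Wiener-Hopf factorization, and $\chi$ is the upward space-time factor. Chaumont and Doney \cite{cd} conjectured that this factor alone determines $\mu$, and proved it for several classes of distributions. Kwa\'snicki \cite{kw} proved it for every $\mu$ such that $\mu(0,\infty)>0$.

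Both works start from the formula
\begin{equation}\label{baxter}
\log\frac1{1-\chi(s,z)}=\sum_{n\ge1}\frac{s^n}n\int_{[0,\infty)}e^{zy}\mu^{*n}(dy),
\end{equation}
see \cite{fe}, XVIII.3, which is specific to $\tau_+$. But the question makes sense for every stopping time. Suppose that we are told when and where a walk is stopped, and that we know neither its path nor the rule which stopped it. Can we recover $\mu$, and how accurately?

We will show that the answer is governed by the height which the walk may reach before it is stopped. The following terminology will be used throughout.

\begin{definition}
A stopped walk is a pair $(S,T)$ as above, where $T$ is a stopping time of some filtration $(\mathcal F_n)$ to which $S$ is adapted, and such that $S_{n+1}-S_n$ is independent of $\mathcal F_n$ for all $n$. Its stopped law and its maximum are
\[\lambda=\p((T,S_T)\in\cdot\,,\,T<\infty)\qquad\mbox{and}\qquad M=\sup_{0\le n<T}S_n.\]
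\end{definition}

\noindent Randomized rules are therefore allowed. We will always compare two stopped walks $(S,T)$ and $(S',T')$, and primes will refer to the second one. The two stopping rules need not be related.

In Section \ref{expo} we prove that $\lambda$ determines $\mu$ as soon as $\e(e^{\theta M})<\infty$ for some $\theta>0$ such that $\phi(\theta)\in(1,\infty]$. The proof is short, and the conjecture of \cite{cd} is an instance of the case $M=0$. Section \ref{test} contains our main result. It gives a necessary and sufficient integral test on the moments of $M$ for uniqueness among walks which are unbounded above. For instance a moment of order $\exp(x/\log x)$ is enough, whereas a moment of order $\exp(x/\log^2x)$ is not. In Section \ref{stab} we find the exact modulus of continuity of the map $\lambda\mapsto\mu$, and the minimax rate for estimating $\mu$ from a sample of $(T,S_T)$. Section \ref{levy} deals with L\'evy processes. In Section \ref{dim} we characterize the convex domains of $\R^d$ whose exit law determines the walk.

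The problem goes back to a question of Vigon \cite{vi} on the Wiener-Hopf factors of L\'evy processes. The closest earlier result is that of \cite{kw}, and the determination of measures by restrictions of their convolution powers is surveyed in \cite{ou}. We are not aware of an earlier stability estimate, even for $\tau_+$. Two related problems have different data: in \cite{vid} the whole path up to a stopping time is observed, and in the inverse first-passage problem, see \cite{ej}, the process is known and the boundary is sought.

Several ideas are borrowed. Continuing $\phi$ as a quotient of two holomorphic functions is an idea of Ulanovski\u{\i} (see Section 3 of \cite{kw}), which is also central in \cite{kw}. The substitution $s=1/\phi(z)$ in (\ref{miller}) is that of Wald's identity. What is new here is that we make this substitution with the quotient, before $\phi$ is known to exist off the imaginary axis, and that the resulting bound survives errors in the data. To exploit it we stop holomorphic martingales, a classical device for which we refer to \cite{dur}. We also propagate smallness from scale to scale, in the spirit of the theorems of Beurling and Volberg, see Chap.~VII of \cite{ko}. Two of our counterexamples adapt the classical examples of \cite{fe}, XV.2a.

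\section{When the maximum admits an exponential moment}\label{expo}

\subsection{Preliminary results}
For $\theta>0$ set
\[\Sigma_\theta=\{0\le\re z\le\theta\},\qquad Q_\theta=\{0<\re z<\theta,\ |\im z|<2\theta\}.\]
Let $\mathcal A_\theta$ be the algebra of bounded continuous functions on $\Sigma_\theta$ which are holomorphic in its interior. Recall that the zeros of a nonzero element of $\mathcal A_\theta$ are isolated in the interior, and have Lebesgue measure $0$ on $i\R$.

Consider two stopped walks such that
\begin{equation}\label{K}
\e(e^{\theta M})\le K\quad\mbox{and}\quad\e(e^{\theta M'})\le K
\end{equation}
for some $K\in[1,\infty)$. Then $g_n$ and $g_n'$ belong to $\mathcal A_\theta$ and are bounded by $K$. Set
\[f_n=g_n-g_n',\qquad \Delta_n=\lambda_n-\lambda_n',\qquad R_n=f_1f_{n+1}-(f_2-f_1g_1')f_n-f_1^2g_n'.\]
The $\Delta_n$ are defined on $i\R$ only. The $R_n$ belong to $\mathcal A_\theta$ and are bounded by $16K^3$. At the points of $\Sigma_\theta$ where $f_1\ne0$, define
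\[r=\frac{f_2}{f_1}-g_1'.\]
This function is real on the real axis. It is our candidate for the continuation of $\phi$.

\begin{lemma}\label{alg}
Assume $(\ref{K})$.
\begin{itemize}
\item[$(a)$] On $i\R$ we have $\phi-\phi'=f_1+\Delta_1$ and $|R_n|\le4|\Delta_1|+2|\Delta_2|+2|\Delta_{n+1}|$. Moreover $|r-\phi|\le(|\Delta_1|+|\Delta_2|)/|f_1|$ wherever $f_1\neq0$.
\item[$(b)$] If $z\in\Sigma_\theta$, $f_1(z)\ne0$ and $|r(z)|>1$, then
\begin{equation}\label{key}
f_1(z)^2\,G'(1/r(z),z)=-\sum_{n\ge0}r(z)^{-n}R_n(z).
\end{equation}
\item[$(c)$] If $|s|\le1/(4K)$ and $z\in\Sigma_\theta$, then $|G'(s,z)|\ge2/3$. If $s\in[0,1)$ and $x\in[0,\theta]$, then $G'(s,x)\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Subtracting the identities (\ref{rec}) for the two walks gives
\[f_{n+1}=\phi f_n+(\phi-\phi')g_n'-\Delta_{n+1}\quad\mbox{on $i\R$}.\]
Since $f_0=0$, the case $n=0$ is the first assertion. Hence $f_{n+1}-f_1g'_n=\phi f_n+E_n$, where $E_n=\Delta_1g_n'-\Delta_{n+1}$. It follows that $r-\phi=E_1/f_1$ and $R_n=f_1E_n-f_nE_1$. As $|f_n|\le2$ and $|g'_n|\le1$ on $i\R$, this proves $(a)$.

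For $(b)$, write $R_n=f_1(f_{n+1}-rf_n)-f_1^2g_n'$ and note that the series $\sum_nr^{-n}(f_{n+1}-rf_n)$ telescopes to $0$. Finally $(c)$ follows from $g_0'=1$, $|g_n'|\le K$ and $g_n'(x)\ge0$.
\end{proof}

The next lemma is a version of a classical fact on boundary values of characteristic functions. We prove it in the local form which will be needed in Section \ref{levy}.

\begin{lemma}\label{cont}
Let $F$ be bounded and holomorphic on $Q_\theta$. Assume that $F(x+it)\to\phi(it)$ as $x\downarrow0$, for almost every $t\in(-2\theta,2\theta)$. Then $\phi(x)=F(x)<\infty$ for all $x\in(0,\theta)$.
\end{lemma}
\begin{proof}
Fix $x\in(0,\theta)$ and let $\sigma\ge1$. By bounded convergence, Cauchy's theorem applies to $F(z)e^{\sigma(z-x)^2}$ on the rectangle $[0,x]+i[-\theta,\theta]$. The integrals over the horizontal sides are $O(e^{-\sigma(\theta^2-x^2)})$, and so is the integral of $\phi(it)e^{\sigma(it-x)^2}$ over $|t|>\theta$. Therefore, as $\sigma\to\infty$,
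\[\sqrt{\frac\sigma\pi}\int_\R\phi(it)e^{\sigma(it-x)^2}dt=\sqrt{\frac\sigma\pi}\int_{-\theta}^\theta F(x+it)e^{-\sigma t^2}dt+o(1)\longrightarrow F(x).\]
By Fubini's theorem the left hand side equals $\int e^{xy-y^2/(4\sigma)}\mu(dy)$, which increases to $\phi(x)$.
\end{proof}

\subsection{Recovering the step distribution}

\begin{theorem}\label{thexp}
Let two stopped walks have the same stopped law. Assume that for some $\theta>0$,
\[\e(e^{\theta M})<\infty,\qquad\e(e^{\theta M'})<\infty\qquad\mbox{and}\qquad\phi(\theta)\in(1,\infty].\]
Then $\mu=\mu'$, and $\p(S_n\in\cdot\,,T>n)=\p(S'_n\in\cdot\,,T'>n)$ for all $n$.
\end{theorem}
\begin{proof}
All the $\Delta_n$ vanish. By Lemma \ref{alg} $(a)$ the $R_n$ vanish on $i\R$, hence on $\Sigma_\theta$. Suppose that $\mu\ne\mu'$, so that $f_1\not\equiv0$. By $(b)$ and $(c)$, away from the zeros of $f_1$ we have $|r|\le4K$ on $\Sigma_\theta$ and $r\le1$ on $(0,\theta)$. Thus $r$ extends to a bounded holomorphic function in the open strip. By $(a)$ its boundary values on $i\R$ are $\phi$ almost everywhere. Lemma \ref{cont} gives $\phi(x)=r(x)\le1$ for $0<x<\theta$. Then $\phi(\theta)\le1$ by Fatou's lemma, a contradiction. The last assertion follows from (\ref{rec}).
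\end{proof}

If $\mu(0,\infty)>0$, then $\phi(\theta)>1$ for large $\theta$, and we obtain the following.

\begin{corollary}\label{bounded}
Among stopped walks with a bounded maximum, the stopped law determines $\mu$ whenever $\mu(0,\infty)>0$.
\end{corollary}

\noindent Besides $\tau_+$, this covers the first passage time above a single level, the exit time from an interval, the time $\inf\{n:S_n-\min_{k\le n}S_k>a\}$, and every earlier stopping time. Boundaries of at most linear growth are treated by subtracting a drift $cn$, provided that $\mu(c,\infty)>0$. In the special case where $M,M'\le a$ and $\mu(a,\infty)>0$, the corollary can also be derived from \cite{kw}, because the logarithm of (\ref{miller}) gives $\mu^{*n}$ on $(na,\infty)$.

\begin{remark}
The condition $\phi(\theta)>1$ means that $\theta$ exceeds the Cram\'er exponent $\gamma=\sup\{x\ge0:\phi(x)\le1\}$. This threshold cannot be lowered. Let $\mu$ have support $\{-2,-1,0,1\}$ and negative mean, so that $0<\gamma<\infty$. Define $\mu'$ by adding to $\mu$ a small nonzero signed measure on these four points which annihilates $1$, $y$ and $e^{\gamma y}$. Take $S$ and $S'$ independent. Their difference is centered, hence recurrent, so $T=T'=\inf\{n\ge1:S_n=S_n'\}$ is a.s.\ finite. The stopped laws coincide. Yet $e^{\gamma S_n}$ and $e^{\gamma S'_n}$ are martingales, so that $M$ and $M'$ have exponential moments of all orders $\theta<\gamma$.
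\end{remark}

\section{When the maximum has weaker moments}\label{test}

If $\sup_nS_n=\infty$ a.s., then $e^{\theta S_n}$ is not a supermartingale for any $\theta>0$. Hence $\gamma=0$ and any exponential moment suffices in Theorem \ref{thexp}. In this section we find the exact condition in this case.

\subsection{Approximate continuation}
We will truncate the stopping times, and the stopped laws will then agree only approximately. The function $r$ remains bounded, but only where $f_1$ is not too small. The following substitute for Lemma \ref{cont} is designed for this situation.

\begin{lemma}\label{bm}
Let $U:\Sigma_\theta\to[0,\infty]$ be continuous, and superharmonic in the interior. Let $\Lambda,\eta>0$ and $H\ge1$. Let $r$ be continuous on $\{U\le\Lambda\}$ and holomorphic on $\{U<\Lambda,\ 0<\re z<\theta\}$. Assume that
\[|r|\le H\ \mbox{ on }\{U\le\Lambda\},\qquad|r-\phi|\le\eta\ \mbox{ on }\{U\le\Lambda\}\cap i\R.\]
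Then for all $\beta>0$ and all $x\in(0,\theta/2]$ such that $U(x)<\Lambda$,
\[\re r(x)\ge(1-e^{-\theta\beta})\int_{(-\infty,\beta]}e^{xy}\mu(dy)-He^{-\theta\beta}-e^{\theta\beta}\Big(\eta+\frac{2HU(x)}\Lambda\Big).\]
\end{lemma}
\begin{proof}
Let $B$ be a planar Brownian motion started at $x$. Let $\sigma$ be its exit time from the open strip, and $\tau$ the first time at which $U(B)\ge\Lambda$. Since $U(B_{t\wedge\sigma})$ is a nonnegative supermartingale, $\p(\tau\le\sigma)\le U(x)/\Lambda$.

Set $F(z)=r(z)e^{-2\beta z}$. Then $F(B_{t\wedge\sigma\wedge\tau})$ is a martingale bounded by $H$, so $F(x)=\e F(B_{\sigma\wedge\tau})$. We split this expectation according to whether $\tau\le\sigma$, or $\sigma<\tau$ and $\re B_\sigma=\theta$, or $\sigma<\tau$ and $\re B_\sigma=0$. This gives
\begin{equation}\label{split}
\big|F(x)-\e(\phi(B_\sigma)e^{-2\beta B_\sigma};\re B_\sigma=0)\big|\le\frac{2HU(x)}\Lambda+He^{-2\theta\beta}+\eta.
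\end{equation}
For real $v\neq0$, the function $e^{iv\im z}\sinh((\theta-\re z)|v|)$ is bounded and harmonic in the strip. Therefore
\[\e(e^{vB_\sigma};\re B_\sigma=0)=\frac{\sinh((\theta-x)|v|)}{\sinh(\theta|v|)}\ge e^{-x|v|}(1-e^{-\theta|v|}),\]
where we used $x\le\theta/2$. The left hand side is also positive for $v=0$. Take $v=y-2\beta$, integrate with respect to $\mu(dy)$, and keep only the values $y\le\beta$. We find that the expectation in (\ref{split}) is real and at least
\[e^{-2\beta x}(1-e^{-\theta\beta})\int_{(-\infty,\beta]}e^{xy}\mu(dy).\]
It remains to multiply by $e^{2\beta x}$, which is at most $e^{\theta\beta}$.
\end{proof}

\subsection{The integral test}
We call \emph{regular weight} a nondecreasing function $w(x)=x\ell(x)$, $x\ge0$, where $\ell$ is positive, continuous, nonincreasing and slowly varying at infinity.

\begin{theorem}\label{thtest}
For a regular weight $w$, the following assertions are equivalent.
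\begin{itemize}
\item[$(a)$] $\displaystyle\int_1^\infty\frac{w(x)}{x^2}\,dx=\infty$.
\item[$(b)$] If two stopped walks have the same stopped law, if $\e(e^{w(M)})$ and $\e(e^{w(M')})$ are finite, and if $\sup_nS_n=\infty$ a.s., then $\mu=\mu'$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume first that the integral converges. By Ingham's theorem \cite{in}, there is a nonzero, continuous, compactly supported function whose Fourier transform is $O(e^{-w(|y|)})$. Take the squared modulus of this transform, symmetrize it and normalize it. We obtain an even probability density $p(y)=O(e^{-2w(|y|)})$ whose characteristic function $\hat p$ vanishes outside some interval $(-c,c)$. The two distinct symmetric probability measures $(1\pm\cos2cy)p(y)dy$ have characteristic functions
\[\hat p(t)\pm\tfrac12[\hat p(t-2c)+\hat p(t+2c)],\]
and these have the same square. With $T=T'=2$ the stopped laws coincide, and the maxima are $S_1^+$ and $(S'_1)^+$. Thus $(b)$ fails.

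Now assume $(a)$. Consider two stopped walks as in $(b)$ and suppose that $\nu=\mu-\mu'\ne0$. By Theorem \ref{thexp} we may assume that $\ell(x)\to0$ as $x\to\infty$. Let $K$ be a common bound for the two moments. By (\ref{rec}),
\[\nu=\p(S_1\in\cdot\,,T>1)-\p(S'_1\in\cdot\,,T'>1),\quad\mbox{so that}\quad\int e^{w(y^+)}|\nu|(dy)\le2K.\]
For $a>0$ and $t\in\R$, set
\[\theta_a=\ell(a)/2,\qquad F_a(z)=\int_{(-\infty,a]}e^{zy}\nu(dy),\qquad I(a,t)=[\theta_a/4,\theta_a/2]+it.\]
As $\ell$ is nonincreasing, $|F_a|\le2K$ on $\Sigma_{2\theta_a}$. We will often use that $\ell(a)=a^{o(1)}$ as $a\to\infty$. The constants $c,C>0$ below do not depend on $a$.

\smallskip
\noindent\emph{Step 1. For all large $a$, there is $x_a\in[\theta_a/4,\theta_a/2]$ such that $|F_a(x_a)|>e^{-\sqrt a}$.}

Let us say that $(a,t)$ is \emph{small} if $|F_a|\le e^{-\sqrt a}$ on $I(a,t)$. There is an absolute constant $c_0\in(0,1)$ with the following property. For every $\rho\in[1/2,1]$, a Brownian motion started in $[1/4,1/2]+i[-1,1]$ hits the segment $[\rho/4,\rho/2]$ before leaving $\Sigma_1$ with probability at least $c_0$. Set $A=4/c_0^2$. We claim that for all $a$ larger than some $a_0$,
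\begin{equation}\label{prop}
(Aa,t)\mbox{ is small and }|\tilde t-t|\le\theta_a\quad\Longrightarrow\quad(a,\tilde t\,)\mbox{ is small}.
\end{equation}
Indeed, if $z\in I(Aa,t)$ and $a<y\le Aa$, then $y\re z\le w(y)/4$. So for large $a$,
\[|F_{Aa}(z)-F_a(z)|\le2Ke^{-3w(a)/4}\le e^{-\sqrt{Aa}},\]
and $|F_a|\le2e^{-\sqrt{Aa}}$ on $I(Aa,t)$. By slow variation, $\theta_{Aa}/\theta_a\in[1/2,1]$ for large $a$. The two constants theorem in $\Sigma_{\theta_a}\setminus I(Aa,t)$ then shows that on $I(a,\tilde t\,)$,
\[|F_a|\le2Ke^{-c_0\sqrt{Aa}}=2Ke^{-2\sqrt a}\le e^{-\sqrt a}.\]
This proves (\ref{prop}).

Suppose that $(a,0)$ is small for arbitrarily large $a$. Fix $t\in\R$ and $a_1>a_0$. Write such an $a$ as $A^kb$ with $b\in[a_1,Aa_1)$. Then
\[\sum_{j=0}^{k-1}\theta_{A^jb}\ge\frac1{2\log A}\int_{Aa_1}^a\frac{\ell(x)}x\,dx,\]
and by $(a)$ this exceeds $|t|$ if $a$ is large enough. Applying (\ref{prop}) $k$ times, we see that $(b,t)$ is small. As $a_1$ is arbitrary, $F_b(\theta_b/4+it)\to0$ along a sequence $b\to\infty$. By dominated convergence the limit is $\int e^{ity}\nu(dy)$. Hence $\nu=0$. This contradiction completes Step 1.

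\smallskip
\noindent\emph{Step 2. Truncation.}

Let $a$ be large and write $\theta=\theta_a$. Replace $T$ by $T\wedge\inf\{n:S_n>a\}$, and do the same for $T'$. The new maxima are at most $M\wedge a$ and $M'\wedge a$. Since $\ell(a)(m\wedge a)\le w(m)$ for all $m\ge0$, the new pair satisfies (\ref{K}) with $2\theta$ in place of $\theta$. We use the notation of Section \ref{expo} for this pair. In particular $f_1=F_a$.

The time $T$ is modified only on $\{M>a\}$, an event of probability at most $Ke^{-w(a)}$, and likewise for $T'$. So $|\Delta_n|\le4Ke^{-w(a)}$ for all $n$. By Lemma \ref{alg} $(a)$ and the three lines theorem in $\Sigma_{2\theta}$, we have $|R_n|\le Ce^{-w(a)/2}$ on $\Sigma_\theta$. Then (\ref{key}) gives
\begin{equation}\label{approx}
|f_1(z)|^2\,|G'(1/r(z),z)|\le\frac{Ce^{-w(a)/2}}{1-1/|r(z)|},\quad\mbox{if }z\in\Sigma_\theta,\ f_1(z)\neq0,\ |r(z)|>1.
\end{equation}
Set $U=\log(2K/|f_1|)$ and $\Lambda=w(a)/8$. On $\{U\le\Lambda\}$ we have $|f_1|\ge e^{-w(a)/8}$. By (\ref{approx}) and Lemma \ref{alg} $(c)$, $|r|\le4K$ on this set. By Lemma \ref{alg} $(a)$, $|r-\phi|\le e^{-w(a)/2}$ on its intersection with $i\R$. By Step 1, $U(x_a)/\Lambda\le a^{-2/5}$. Now set
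\[\beta_a=\frac{\log a}{5\theta_a},\qquad J_a=\int_{(-\infty,\beta_a]}e^{x_ay}\mu(dy).\]
Lemma \ref{bm} yields $r(x_a)\ge(1-a^{-1/5})J_a-Ca^{-1/5}$. Since $r(x_a)\le4K$, we conclude that for all large $a$,
\begin{equation}\label{J}
J_a\le C\qquad\mbox{and}\qquad r(x_a)\ge J_a-Ca^{-1/5}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Conclusion.}

We have $x_a\beta_a\ge(\log a)/20$, so the first bound in (\ref{J}) gives $\mu(\beta_a/2,\beta_a]\le Ca^{-1/40}$. The function $\beta_a$ is slowly varying and increases to infinity. For large $a$, the intervals $(\beta_{2^ja}/2,\beta_{2^ja}]$, $j\ge1$, therefore cover $(\beta_a,\infty)$, and
\begin{equation}\label{tail}
\int_{(\beta_a,\infty)}(1+y)\,\mu(dy)\le C\sum_{j\ge1}\beta_{2^ja}(2^ja)^{-1/40}\le Ca^{-1/50}.
\end{equation}
In particular $\e(S_1^+)<\infty$. Since $\sup_nS_n=\infty$, we have $\mu(0,\infty)>0$, and $\e(S_1)\ge0$ by the law of large numbers. The inequality $e^v\ge1+v+(v^+)^2/2$ and (\ref{tail}) now give
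\[J_a\ge1+cx_a^2-Ca^{-1/50}.\]
But $x_a\ge\ell(a)/8=a^{o(1)}$. Hence (\ref{J}) shows that $r(x_a)\ge1+1/a$ for large $a$. Finally we apply (\ref{approx}) at $z=x_a$, where $G'(1/r(x_a),x_a)\ge1$, and obtain
\[e^{-2\sqrt a}\le C(a+1)e^{-w(a)/2}.\]
This is false for large $a$. Therefore $\mu=\mu'$.
\end{proof}

\section{When the stopped law is known approximately}\label{stab}

We measure the distance between stopped laws by
\[\|\lambda-\lambda'\|=\sum_{n\ge1}2^{-n}\int_\R|\Delta_n(it)|\,\frac{dt}{\pi(1+t^2)}.\]
This norm is dominated by the total variation norm, and it gives little weight to large times and high frequencies. For $L\ge1$, let
\[d_L(\mu,\mu')=\sup\Big\{\int h\,d(\mu-\mu'):\ h\mbox{ is $1$-Lipschitz and vanishes outside }[-L,L]\Big\}.\]
Let $\mathscr S_L$ be the class of stopped walks such that $M\le L$ a.s.\ and $\mu[1/L,L]\ge1/L$. Every stopped walk in Corollary \ref{bounded} belongs to $\mathscr S_L$ for all large $L$. In this section, constants depend only on $L$.

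\begin{theorem}\label{thstab}
$(a)$ If two stopped walks of $\mathscr S_L$ satisfy $\|\lambda-\lambda'\|\le\varepsilon\le1/2$, then
\[d_L(\mu,\mu')\le\frac C{\sqrt{\log(1/\varepsilon)}}.\]
$(b)$ Let $L\ge20$. For all small $\varepsilon$ there are two walks of $\mathscr S_L$, both stopped at $\tau_+$, whose stopped laws are within $\varepsilon$ in total variation and such that $d_L(\mu,\mu')\ge c/\sqrt{\log(1/\varepsilon)}$.
\end{theorem}
\begin{proof}
$(a)$ Since $d_L\le2L$, and by Corollary \ref{bounded}, we may assume that $\varepsilon=\|\lambda-\lambda'\|$ is positive and small. Set $x_0=L\log(8L)$, $\theta=4x_0$ and $K=e^{L\theta}$. Then (\ref{K}) holds, and $\int_{(-\infty,L]}e^{xy}\mu(dy)\ge8$ for $x\ge x_0$. We first show that for some $\alpha>0$,
\begin{equation}\label{holder}
|f_1(x)|\le\varepsilon^\alpha,\qquad x\in[x_0,2x_0].
\end{equation}

Let $u$ be the Poisson extension to $\{\re z\ge0\}$ of the bounded continuous function $\sum_{n\ge1}2^{-n}|\Delta_n|$. Then $u(x)\le x\varepsilon$ for $x\ge1$. For $|s|\le1/2$, the function $e^{-3Lz}\sum_ns^nR_n(z)$ is bounded and holomorphic in the half plane, and continuous up to the boundary. By Lemma \ref{alg} $(a)$ its modulus is at most $20u$ on $i\R$, hence everywhere. So (\ref{key}) gives
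\begin{equation}\label{approx2}
|f_1(z)|^2\,|G'(1/r(z),z)|\le20K^3u(z),\quad\mbox{if }z\in\Sigma_\theta,\ f_1(z)\ne0,\ |r(z)|\ge2.
\end{equation}
We may assume that $f_1\not\equiv0$. Set
\[U=\log(2K/|f_1|)+u/\sqrt\varepsilon,\qquad\Lambda=\tfrac18\log(1/\varepsilon).\]
On $\{U\le\Lambda\}$ we have $|f_1|\ge\varepsilon^{1/8}$ and $u\le\varepsilon^{1/3}$. By (\ref{approx2}) and Lemma \ref{alg}, the assumptions of Lemma \ref{bm} hold with $H=4K$ and $\eta=\varepsilon^{1/8}$. Fix $\beta\ge L$ such that $4Ke^{-\theta\beta}\le1$, and set $\alpha=e^{-\theta\beta}/(72K)$. If (\ref{holder}) fails at $x$, then $U(x)/\Lambda\le9\alpha$ for small $\varepsilon$, and Lemma \ref{bm} gives
\[r(x)\ge6-1-e^{\theta\beta}\varepsilon^{1/8}-1\ge2.\]
Then (\ref{approx2}) and Lemma \ref{alg} $(c)$ yield $\varepsilon^{2\alpha}\le C\varepsilon$, which is false for small $\varepsilon$. This proves (\ref{holder}). By the two constants theorem, there is $\kappa>0$ such that $|f_1(z)|\le C\varepsilon^\kappa$ for $|z-1|\le1/2$.

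Let $h$ be as in the definition of $d_L$. By Lemma \ref{alg} $(a)$, $\mu-\mu'$ is the sum of two signed measures, with transforms $\Delta_1$ and $f_1$. By Fourier inversion and the Cauchy-Schwarz inequality, the integral of $h$ against the first one is at most
\[C\big(\|h\|_{L^2}+\|dh/dy\|_{L^2}\big)\Big(\int_\R\frac{|\Delta_1(it)|^2}{1+t^2}\,dt\Big)^{1/2}\le C\sqrt\varepsilon.\]
Let $\nu$ be the image of the second one under $y\mapsto L-y$, and set $k(y)=h(L-y)$. The measure $\nu$ is carried by $[0,\infty)$, has total variation at most $2$, and $\int e^{-zy}\nu(dy)=e^{-Lz}f_1(z)$. By Cauchy's inequalities,
\begin{equation}\label{moments}
\Big|\int y^je^{-y}\nu(dy)\Big|\le C2^jj!\,\varepsilon^\kappa,\qquad j\ge0.
\end{equation}
Let $N\ge L$ be an integer. Apply Jackson's theorem to the even Lipschitz function $v\mapsto k(v^2)e^{v^2}$ on $[-2\sqrt N,2\sqrt N]$. It provides a polynomial $P$ of degree at most $N$ such that
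\[|k(y)e^y-P(y)|\le C/\sqrt N,\qquad0\le y\le4N.\]
In particular $|P|\le C$ on $[0,4N]$. The inequalities of Chebyshev and Bernstein on the growth of polynomials then give $|P(y)|\le C(y/N)^N$ for $y\ge4N$, and $|P(y)|\le C7^N$ for complex $|y|\le4N$. By the first bound, $|k(y)-P(y)e^{-y}|\le C/\sqrt N$ on the whole of $[0,\infty)$. By the second one, the coefficient of $y^j$ in $P$ has modulus at most $C7^N(4N)^{-j}$. Together with (\ref{moments}), this gives
\[\Big|\int k\,d\nu\Big|\le C/\sqrt N+C7^N\varepsilon^\kappa.\]
We conclude by taking $N=\lfloor\frac\kappa4\log(1/\varepsilon)\rfloor$.

\smallskip
$(b)$ Let $\rho(dy)=(\pi y)^{-1/2}e^{-y}dy$ on $(0,\infty)$, and for $m\ge0$ set
\[\sigma_m(dy)=\tfrac12\big(\cos(m\sqrt y)-e^{-m^2/4}\big)\rho(dy).\]
The substitution $y=v^2$ gives
\[\int e^{-zy}\sigma_m(dy)=\tfrac12(1+z)^{-1/2}\big(e^{-m^2/(4(1+z))}-e^{-m^2/4}\big).\]
Thus $\rho+\sigma_m$ is a probability measure. On the disc $|z-1|\le1$ this transform is bounded by $\eta=e^{-m^2/12}$, so that $|\int y^je^{-y}\sigma_m(dy)|\le j!\,\eta$ for all $j$. Let $\mathcal E$ be the standard exponential law, denote reflection by a check, and set
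\[\mu_m=\tfrac1{10}\mathcal E+\tfrac9{10}(\check\rho+\check\sigma_m).\]
Stopped at $\tau_+$, these walks belong to $\mathscr S_L$. We compare $\mu_0$ with $\mu_m$ for large $m$.

For $j\ge1$, the density of $\check\sigma_m*\mathcal E^{*j}$ at $x\ge0$ is $\int(x+y)^{j-1}e^{-x-y}\sigma_m(dy)/(j-1)!$. By the binomial formula, the total variation of this measure on $[0,\infty)$ is at most $j\eta$. Convolution with a probability measure on $(-\infty,0]$ does not increase this quantity. Since
\[\mu_m^{*n}-\mu_0^{*n}=\tfrac9{10}\,\check\sigma_m*\sum_{j=0}^{n-1}\mu_m^{*j}*\mu_0^{*(n-1-j)},\]
the total variation $v_n$ of $\mu_m^{*n}-\mu_0^{*n}$ on $[0,\infty)$ is at most $n^2\eta$. On the other hand,
\[\int e^{y/2}\mu_0(dy)=0.2+0.9\sqrt{2/3}<0.95,\]
and the same bound holds for $\mu_m$ when $m$ is large. So both $n$-th convolution powers give mass at most $0.95^n$ to $[0,\infty)$. It follows that
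\[\sum_{n\ge1}\frac{v_n}n\le\sum_{n\ge1}\sqrt{2\eta\,0.95^n}\le C\sqrt\eta.\]
Now read (\ref{baxter}) in the convolution algebra of finite measures on $\mathbb Z_+\times\R$, where the exponential is Lipschitz on bounded sets. We find that the two stopped laws are within $Ce^{-m^2/24}$ in total variation.

Finally, fix a nonzero Lipschitz function $\zeta\ge0$ supported in $[1,2]$. If $c$ is small, then $h(-y)=cm^{-1}\zeta(y)\cos(m\sqrt y)$ defines a $1$-Lipschitz function. By the Riemann-Lebesgue lemma, $m\int h\,d(\mu_m-\mu_0)$ has a positive limit as $m\to\infty$. It remains to choose $m$ such that $Ce^{-m^2/24}=\varepsilon$.
\end{proof}

\noindent In particular, if two stopped laws in $\mathscr S_L$ agree up to time $N$, then $d_L(\mu,\mu')\le C/\sqrt N$. Here is the statistical form of the theorem.

\begin{corollary}
Let $L\ge20$. Suppose that we observe $N$ independent copies of $(T,S_T)$, the event $T=\infty$ being recorded as such. Then for large $N$,
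\[\frac c{\sqrt{\log N}}\le\inf_{\hat\mu}\,\sup_{\mathscr S_L}\,\e\,d_L(\hat\mu,\mu)\le\frac C{\sqrt{\log N}},\]
where the infimum is over all estimators. The same holds if it is known that $T=\tau_+$.
\end{corollary}
\begin{proof}
The empirical stopped law $\hat\lambda$ satisfies $\e|\hat\lambda_n(it)-\lambda_n(it)|\le N^{-1/2}$ for all $n$ and $t$. Hence $\e\|\hat\lambda-\lambda\|\le N^{-1/2}$. Fix a sequence in $\mathscr S_L$ whose stopped laws are dense for $\|\cdot\|$ among those of $\mathscr S_L$. Select its first term whose stopped law $\tilde\lambda$ minimizes the distance to $\hat\lambda$ up to $N^{-1/2}$, and let $\hat\mu$ be its step distribution. Then $\p(\|\tilde\lambda-\lambda\|>N^{-1/4})\le3N^{-1/4}$, and Theorem \ref{thstab} $(a)$ gives the upper bound.

For the lower bound, take the two walks of $(b)$ with $\varepsilon=1/(2N)$. Their samples can be coupled so as to coincide with probability at least $1/2$. The sum of the two risks is then at least $d_L(\mu,\mu')/2$.
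\end{proof}

\section{When time is continuous}\label{levy}

A stopped L\'evy process is a pair $(X,T)$, where $X$ is a L\'evy process issued from $0$ relative to some right continuous filtration, and $T$ is a stopping time with $\p(T>0)>0$. Its stopped law and its maximum $M=\sup_{t<T}X_t$ are defined as before, with $M=0$ when $T=0$. We write $\e(e^{zX_t})=e^{t\psi(z)}$ for $z\in i\R\cup\R$.

\begin{theorem}\label{thlevy}
Let $(X,T)$ and $(X',T')$ be stopped L\'evy processes. Then $X$ and $X'$ have the same law in each of the following cases.
\begin{itemize}
\item[$(a)$] The stopped laws are equal, and there is $\theta>0$ such that $\e(e^{\theta M})<\infty$, $\e(e^{\theta M'})<\infty$ and $\psi(\theta)\in(0,\infty]$.
\item[$(b)$] The support of $X_1$ is unbounded above, and there are $a,t_0>0$ with the following properties. The stopped laws agree on $[0,t_0]\times\R$. Moreover for $t\le t_0$, $X_t\le a$ on $\{T>t\}$ and $X'_t\le a$ on $\{T'>t\}$.
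\end{itemize}
\end{theorem}
\begin{proof}
Let $t$ range over $[0,\infty)$ in case $(a)$. In case $(b)$, let $t$ range over $[0,t_0]$ and let $\theta>0$ be arbitrary. Set
\[g_t(z)=\e(e^{zX_t};T>t),\qquad f_t=g_t-g_t',\qquad A_t=\int_0^tf_v\,dv,\qquad B_t=\int_0^tg'_v\,dv.\]
These functions belong to $\mathcal A_\theta$, and $g_t$, $g'_t$ are bounded uniformly in $t$. By dominated convergence, $g'_t\to p:=\p(T'>0)>0$ uniformly on $\overline{Q_\theta}$, as $t\downarrow0$.

Suppose that $D=\psi-\psi'$ does not vanish at some $z_0\in i\R$. For $z\in i\R$, apply optional stopping at $t\wedge T$ to the martingale $e^{zX_t}-\psi(z)\int_0^te^{zX_v}dv$. Doing the same for $X'$ and subtracting, we get
\begin{equation}\label{dynkin}
f_t=\psi A_t+DB_t\quad\mbox{on }i\R.
\end{equation}
Hence $A_t(z_0)/B_t(z_0)\sim D(z_0)t/2$ as $t\downarrow0$. So there are $t_1,t_2$ such that $W=A_{t_1}B_{t_2}-A_{t_2}B_{t_1}$ does not vanish at $z_0$. Set
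\[Y=f_{t_1}B_{t_2}-f_{t_2}B_{t_1},\qquad Z=A_{t_1}f_{t_2}-A_{t_2}f_{t_1},\qquad r=Y/W.\]
By (\ref{dynkin}), $Y=\psi W$ and $Z=DW$ on $i\R$. Thus $Z\not\equiv0$, and the meromorphic function $r$ has boundary values $\psi$ almost everywhere on $i\R$. The identity $Wf_t=YA_t+ZB_t$ extends from $i\R$ to $\Sigma_\theta$. Solving this linear equation in $t$, we obtain
\begin{equation}\label{duhamel}
W(z)f_t(z)=Z(z)\,e^{tr(z)}\int_0^te^{-vr(z)}g_v'(z)\,dv,\quad\mbox{if }W(z)\ne0.
\end{equation}

We will use the following observation. Assume that $|r-q|\ge1$ on $Q_\theta$ for some $q>0$. The function $q/(q-\psi)$ is the transform of $X$ at an independent exponential time of parameter $q$. So Lemma \ref{cont} applies to $q/(q-r)$, and gives
\begin{equation}\label{rpsi}
\psi(x)=r(x)<\infty,\qquad0<x<\theta.
\end{equation}

\emph{Case $(a)$.} Multiply (\ref{duhamel}) by $e^{-tr(z)}$ and let $t\to\infty$. This shows that
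\begin{equation}\label{zero}
\int_0^\infty e^{-vr(z)}g_v'(z)\,dv=0,\quad\mbox{if }W(z)Z(z)\ne0\mbox{ and }\re r(z)>0.
\end{equation}
But $q\int_0^\infty e^{-qv}g'_v(z)dv\to p$ uniformly on $Q_\theta$, as $\re q\to\infty$ with $|\im q|\le1$. Therefore $|r-q|\ge1$ on $Q_\theta$ for large real $q$, and (\ref{rpsi}) holds. For $x<\theta$ close to $\theta$ we then have $r(x)>0$, and the integral in (\ref{zero}) is positive at $z=x$. This is a contradiction, since the zeros of $WZ$ are isolated.

\emph{Case $(b)$.} Let $\zeta$ be a smooth function equal to $1$ on $(-\infty,a]$ and to $0$ on $[a+1,\infty)$. The functions $h_z(y)=e^{zy}\zeta(y)$, $z\in Q_\theta$, and their first two derivatives are uniformly bounded. Let $\mathcal L'$ be the generator of $X'$. By Dynkin's formula,
\[g_t'(z)=1+\int_0^t\e(\mathcal L'h_z(X_v');T'>v)\,dv-\e(h_z(X'_{T'});T'\le t).\]
So the variation of $t\mapsto g_t'(z)$ on $(0,t_0]$ is dominated by $C(dt+\p(T'\in dt))$, uniformly on $Q_\theta$. An integration by parts shows that
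\[q\int_0^{t_0}e^{-qv}g'_v(z)\,dv\longrightarrow p\quad\mbox{as }\re q\to\infty,\]
uniformly in $\im q\in\R$ and $z\in Q_\theta$. By (\ref{duhamel}), $|Ze^{t_0r}|\le2|Yf_{t_0}|/p$ wherever $\re r$ is large enough. Hence $Ze^{t_0r}$ is bounded on $Q_\theta$, away from the zeros of $W$.

It follows that $r$ has no pole in $Q_\theta$, for a pole would be an essential singularity of $e^{t_0r}$. Moreover $e^{t_0r}$ is a zero free quotient of bounded holomorphic functions. By the canonical factorization, $\re r$ is a difference of two positive harmonic functions. After a conformal mapping of $Q_\theta$ onto the disc, $r$ therefore belongs to the Hardy space $H^{1/2}$, and $|r|^{1/2}$ is dominated by the Poisson integral of its boundary values; see Chap.~2 and 3 of \cite{du} for these facts. On the left side of $Q_\theta$ the boundary values are $|\psi|^{1/2}$, which is bounded. So $r$ is bounded near each interior point of this side, and hence on $Q_{\theta/2}$. As $\theta$ is arbitrary, (\ref{rpsi}) holds for all $x>0$.

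Choose $v_0\in(0,t_0/2)$ such that $\p(T'>v,X_v'\ge-1)\ge p/2$ for $v\le v_0$. Then $g_v'(x)\ge pe^{-x}/2$ for these $v$ and all $x>0$. Since $|W(x)f_{t_0}(x)|\le Ce^{3ax}$, we derive from (\ref{duhamel}) that for large $x$,
\[|Z(x)|\le Ce^{(3a+1)x-t_0\psi(x)/2}.\]
Now $\psi(x)/x\to\infty$ because $X_1$ is unbounded above. So $e^{-2az}Z(z)$, which is bounded and holomorphic in the right half plane, decays faster than any exponential along the real axis. By the Phragm\'en-Lindel\"of principle it vanishes identically, a contradiction.
\end{proof}

\noindent Part $(b)$ applies to first passage over any moving boundary which is bounded above near the origin and which, with positive probability, is not crossed immediately. The boundary need not be known, and $t_0$ may be arbitrarily small.

\section{More dimensions}\label{dim}

The upward Wiener-Hopf factor is essentially the exit law from a half line. We end this paper by determining which convex sets can play the role of the half line in $\R^d$. Stopped walks, stopped L\'evy processes and stopped laws are defined as in dimension one.

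\begin{theorem}\label{thdim}
Let $\Omega\ne\R^d$ be an open convex set containing $0$.
\begin{itemize}
\item[$(a)$] Assume that $\Omega$ contains no line. Consider two stopped walks, or two stopped L\'evy processes, which remain in $\Omega$ strictly before their stopping times and have the same stopped law. If the first process, when it is not stopped, leaves $\Omega$ with positive probability, then the two processes have the same law.
\item[$(b)$] If $\Omega$ contains a line, then there are two distinct step distributions with support $\R^d$ for which the exit time from $\Omega$ is a.s.\ finite and the joint law of the time and place of exit is the same.
\end{itemize}
\end{theorem}
\begin{proof}
$(a)$ Denote the first process by $X$ in both cases. The recession cone $\Gamma$ of $\overline\Omega$ is a closed convex cone, which contains no line and is included in $\Omega$. So
\[V=\{v:\langle v,y\rangle<0\mbox{ for all }y\in\Gamma\setminus\{0\}\}\]
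is a nonempty open cone whose polar cone is $\Gamma$. For $v\in V$, the form $\langle v,\cdot\rangle$ is bounded above on $\Omega$. If $\langle v,X_1\rangle\le0$ a.s.\ for every $v\in V$, then $X$ stays in $\Gamma$ forever, which is excluded. Hence the open set $V_0=\{v\in V:\p(\langle v,X_1\rangle>0)>0\}$ is not empty.

Let $v\in V_0$. The projections of the two processes on $v$, with the original filtrations and stopping times, have bounded maxima and the same stopped law. By Corollary \ref{bounded} or Theorem \ref{thlevy} $(a)$, they have the same law. So the characteristic functions of the steps, or the characteristic exponents, agree on $V_0$.

Next, let $\nu$ be a finite signed measure carried by $\Omega$ whose Fourier transform vanishes on a nonempty open set. On any line with direction in $V$, this transform is that of a complex measure on $\R$ whose support is bounded above. If it vanishes on an interval of this line, it vanishes on the whole line. Using successively the vectors of a basis of $\R^d$ contained in $V$, we conclude that $\nu=0$.

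For walks, $\mu-\mu'$ is carried by $\Omega$ because of (\ref{rec}), and the proof is complete. For L\'evy processes, (\ref{dynkin}) holds on $i\R^d$ and gives
\[(1-\psi)\int_0^\infty e^{-t}f_t\,dt=D\int_0^\infty e^{-t}g_t'\,dt.\]
Both integrals are transforms of measures carried by $\Omega$. The first one vanishes on $iV_0$, hence everywhere. The second one comes from a nonzero measure, so it is nonzero on a dense set. Therefore $D=0$.

$(b)$ After a linear change of coordinates, $\Omega=\Omega_0\times\R$, where $\Omega_0$ lies in a half space of $\R^{d-1}$. Let $\rho_1$ be the law with characteristic function $\hat\rho_1(t)=(1-|t|)^+$. Let $\rho_2$ be the lattice law whose characteristic function has period $2$ and agrees with $\hat\rho_1$ on $[-1,1]$, see \cite{fe}, XV.2a. Denote by $\mathcal N$ the standard Gaussian law on $\R^{d-1}$ and set
\[\mu_k=\tfrac12\,\mathcal N\otimes\rho_1+\tfrac12\,\delta_0\otimes\rho_k,\qquad k=1,2.\]
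The first $d-1$ coordinates of the walk have the same law for $k=1,2$. They determine the exit time $T$, which is a.s.\ finite, and the number $j\ge1$ of steps of the first type up to time $T$. Given these coordinates, the last coordinate of $S_T$ has characteristic function $\hat\rho_1^{\,j}\hat\rho_k^{\,T-j}=\hat\rho_1^{\,T}$. This does not depend on $k$.
\end{proof}

\noindent In dimension $d\ge2$, the analogue of the conjecture of Chaumont and Doney is therefore true for orthants, for all convex cones containing no line and for bounded domains. It is false for half spaces.

\end{document}
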